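\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Local Rigidity Of Cocompact Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the topological local rigidity theorem of Weil and Gelander--Levit from uniform lattices to all closed cocompact subgroups of compactly generated groups. We remove the curvature assumption from the Gelander--Levit local rigidity theorem and prove Weil's cohomological criterion in this setting. In the opposite direction, we show that both theorems fail for finitely generated non-uniform lattices in totally disconnected groups, and that geodesic completeness of a $\CAT(0)$ space cannot be weakened to minimality.
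\end{abstract}

\maketitle

\section{Introduction}

Weil proved three theorems on the deformations of a uniform lattice $\Gamma$ in a connected Lie group $G$. Small deformations are again uniform lattices \cite{We60}. They are conjugations if $G$ is semisimple without compact factors and $\Gamma$ has no discrete projection to $\mathrm{PSL}_2(\RR)$ \cite{We62}. More generally, they are conjugations whenever $H^1(\Gamma,\fg)=0$ \cite{We64}.

Gelander and Levit \cite{GL} extended the first theorem to compactly generated groups. They extended the second to isometry groups of proper, cocompact, geodesically complete $\CAT(0)$ spaces without Euclidean factors. Their results have since been applied to finiteness problems for lattices in products \cite{CLB}. The present paper examines which of their hypotheses are needed.

\subsection*{Overview}

All topological groups are locally compact. A \emph{deformation} of a closed subgroup $H\le G$ is a continuous homomorphism $r:H\to G$. It is \emph{small} if it is close to the inclusion $r_0$ in the compact-open topology. A lattice is \emph{locally rigid} if all of its sufficiently small deformations are conjugate to $r_0$ in $G$.

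We show that topological local rigidity does not need discreteness, and that local rigidity needs neither curvature nor simple connectedness. On the other hand, we construct examples showing that cocompactness cannot be weakened to finite generation and finite covolume, and that geodesic completeness cannot be weakened to minimality.

\subsection*{Topological local rigidity}

A group has \emph{no small compact normal subgroups} if some identity neighborhood contains no non-trivial compact normal subgroup.

\begin{theorem}\label{thm:top}
Let $H$ be a closed cocompact subgroup of a compactly generated group $G$, and let $\Omega\subset G$ be an identity neighborhood. Every sufficiently small deformation $r$ of $H$ is proper, has closed cocompact image, and satisfies $\ker r\subset\Omega$.

If $H$ or $G$ has no small compact normal subgroups, then every sufficiently small deformation is a topological isomorphism onto a closed cocompact subgroup.
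\end{theorem}

For discrete $H$ this is \cite[Theorem 1.1]{GL}. The last hypothesis cannot be omitted, since for $H=G=(\ZZ/2)^{\mathbb N}$ one may kill a distant coordinate.

Theorem \ref{thm:top} follows from a statement that involves no subgroup at all. Given subsets $K,V\subset G$, we call a map $f:G\to G$ a \emph{$(K,V)$-translation} if
\[ f(xk)\in f(x)kV \qquad\text{for all } x\in G,\ k\in K. \]
No continuity is required.

\begin{theorem}\label{thm:transl}
Let $G$ be a compactly generated group. There are a compact subset $K$ and an identity neighborhood $V_0$ with the following property. If $V$ is a symmetric subset with $e\in V\subset V_0$, then every $(K,V)$-translation $f$ satisfies
\begin{itemize}
\item[(a)] $f(G)V=G$, and
\item[(b)] $f(y)\in f(x)V$ implies $y\in xV^2$.
\end{itemize}
\end{theorem}

Both theorems are proved in \S\ref{sec:transl}.

\subsection*{Local rigidity}

Free uniform lattices in $\mathrm{PGL}_2(\mathbb Q_p)$ are not locally rigid, but they become so in the automorphism group of the tree. A general theorem must therefore allow the ambient group to be enlarged. Call a deformation $r$ of $\Gamma\le G$ \emph{connected} if $r(\gamma)\in G^\circ\gamma$ for all $\gamma\in\Gamma$.

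\begin{definition}
A compactly generated group $G$ is \textbf{saturated} if $G^\circ$ is a Lie group and the following holds. For every uniform lattice $\Gamma$ and every identity neighborhood $\Omega$, each sufficiently small deformation of $\Gamma$ is conjugate by an element of $\Omega$ to a connected one.
\end{definition}

\begin{definition}
A proper geodesic metric space $X$ is \textbf{smooth} if $\Isom(X)$ has an open subgroup $L\times U$, with $L$ a connected Lie group and $U$ profinite, such that every compact subset of $X$ is fixed pointwise by an open subgroup of $U$.
\end{definition}

Connected locally finite graphs and complete connected Riemannian manifolds are smooth. So are proper geodesically complete $\CAT(0)$ spaces with a discrete cocompact group of isometries, by Caprace and Monod \cite[1.6, 1.8, 6.1]{CM}.

\begin{theorem}\label{thm:sat}
\leavevmode
\begin{enumerate}
\item Every compactly generated group $G$ admits a continuous proper homomorphism with cocompact image into a saturated group $G^\dagger$. If $G$ has no non-trivial compact normal subgroup, then this homomorphism is a closed embedding and $(G^\dagger)^\circ=G^\circ$.
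\item If $X$ is smooth and $\Isom(X)$ acts cocompactly, then $\Isom(X)$ itself is saturated.
\end{enumerate}
\end{theorem}

Suppose that $G^\circ$ is a product of non-compact center-free simple Lie groups $L_i$, and let $\Gamma\le G$ be a uniform lattice. Let $\Gamma_i$ be the normalizer of $L_i$ in $\Gamma$, and let $\Delta_i$ be its image in $\Aut(L_i)$. We call $L_i$ \emph{exceptional} if $L_i\cong\mathrm{PSL}_2(\RR)$ and $\Delta_i$ is discrete in $\Aut(L_i)=\Isom(\HH^2)$.

\begin{theorem}\label{thm:rigid}
Let $\Gamma$ be a uniform lattice in a saturated group $G$, and let $\fg$ be the Lie algebra of $G^\circ$.
\begin{enumerate}
\item If $H^1(\Gamma,\fg)=0$, then $\Gamma$ is locally rigid.
\item Suppose that $G^\circ$ is a possibly empty product of non-compact center-free simple Lie groups. Then $\Gamma$ is locally rigid if and only if, for every exceptional factor $L_i$, the Teichm\"uller space of the orbifold $\Delta_i\backslash\HH^2$ is a point.
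\end{enumerate}
\end{theorem}

The identity component of a group with trivial amenable radical has the form required in (2). Hence the hyperbolic plane is the only obstruction to local rigidity in this entire class.

\begin{cor}\label{cor:rad}
Every compactly generated group with trivial amenable radical is closed and cocompact in a group with the same identity component, in which all uniform lattices without exceptional factors are locally rigid.
\end{cor}

Theorems \ref{thm:sat}(2) and \ref{thm:rigid}(2) contain the $\CAT(0)$ theorem \cite[Theorem 1.2]{GL}, and our proof avoids the super-rigidity theorem used there. They also apply to the automorphism group of any connected, locally finite, quasi-transitive graph. For compactly presented totally disconnected groups, Theorem \ref{thm:sat}(1) is essentially \cite[Corollary 4.3]{GL}. The proofs occupy \S\ref{sec:sat} and \S\ref{sec:coh}.

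\subsection*{Non-uniform lattices}

Among non-compact simple Lie groups, only those locally isomorphic to $\mathrm{SL}_2(\RR)$ or $\mathrm{SL}_2(\mathbb C)$ have non-uniform lattices that fail to be locally rigid. The lack of a non-uniform theorem for $\CAT(0)$ spaces is noted in the introduction of \cite{GL}. Non-uniform tree lattices are infinitely generated \cite{BL}, so the natural question concerns finitely generated lattices. We answer it negatively in \S\ref{sec:nonuniform}.

\begin{theorem}\label{thm:nonunif}
There is a proper geodesically complete $\CAT(0)$ $2$-complex $X$ such that $\Isom(X)$ is totally disconnected, acts cocompactly, and contains a finitely generated lattice that is not locally rigid.
\end{theorem}

Topological local rigidity fails as well, in a way that resembles Dehn filling.

\begin{theorem}\label{thm:filling}
There are a compactly generated totally disconnected group $G$ with trivial amenable radical and a finitely generated lattice in $G$ with arbitrarily small deformations that are not injective and whose images have infinite covolume.
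\end{theorem}

We do not know whether there are finitely presented examples, nor whether Theorem \ref{thm:filling} can be realized in the isometry group of a geodesically complete $\CAT(0)$ space.

\subsection*{Minimal spaces}

An action on a $\CAT(0)$ space is \emph{minimal} if it preserves no non-empty proper closed convex subset. Much of the theory in \cite{CM} needs only minimality in place of geodesic completeness. The exotic hyperbolic planes of Monod and Py \cite{MP} are minimal and have flexible lattices, but their isometry group is that of $\HH^2$. In \S\ref{sec:minimal} we show that local rigidity can fail with no Lie group present.

\begin{theorem}\label{thm:minimal}
There are a proper $\CAT(-1)$ space $X$ with totally disconnected isometry group and a uniform lattice in $\Isom(X)$ that acts minimally and cocompactly on $X$ and is not locally rigid.
\end{theorem}

\setcounter{tocdepth}{1}
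\tableofcontents

\section{Almost translations}\label{sec:transl}

We prove Theorem \ref{thm:transl} first for compactly presented groups and then in general.

\subsection{Compactly presented groups}\label{sub:cp}

The following is an algebraic form of the covering space argument of \cite{We60} and \cite[\S5]{GL}.

\begin{proof}[Proof of Theorem \ref{thm:transl} for compactly presented $G$]
Let $S$ be a compact symmetric identity neighborhood generating $G$. Choose $m\ge3$ such that the relations $s_1\cdots s_j=e$ with $s_i\in S$ and $j\le m$ present $G$. Put $K=S^{2m}$ and choose $V_0$ with $V_0^3\subset S$. Given $V$ and $f$, let
\[ E=\{(x,y)\in G\times G : f(x)\in yV\}. \]
Write $(x,y)\sim(x',y')$ if $y=y'$ and $x^{-1}x'\in K$. In that case
\[ x^{-1}x'\in f(x)^{-1}f(x')V\subset V^3\subset S, \]
so $\sim$ is an equivalence relation on $E$.

For $(x,y)\in E$ and $s\in S$ put $k=f(x)^{-1}ys\in S^2$ and define
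\[ (x,y)\cdot s=(xk,\,ys). \]
This pair lies in $E$, because $f(xk)\in f(x)kV=ysV$. The operation respects $\sim$, because $S^5\subset K$. If $s_1\cdots s_j=e$ with $j\le m$, then applying $s_1,\dots,s_j$ in turn takes $(x,y)$ to a pair $(x',y)$ with $x'\in xS^{2j}\subset xK$. We therefore obtain a right action of $G$ on $E/{\sim}$.

This action is transitive. Indeed, if $(x,y)\in E$ and $v=f(x)^{-1}y\in V$, then $(x,f(x))\cdot v=(xv,y)\sim(x,y)$. So all pairs with a given first coordinate lie in one orbit. Moreover $(x,f(x))\cdot s$ has first coordinate $xs$, and $S$ generates $G$.

The second coordinate is an equivariant map from $E/{\sim}$ to the free transitive $G$-set $G$, so it is a bijection. Its surjectivity is (a). If $f(y)\in f(x)V$, then its injectivity gives $(y,f(x))\sim(x,f(x))$. Hence $x^{-1}y\in K$, and so $x^{-1}y\in f(x)^{-1}f(y)V\subset V^2$.
\end{proof}

\subsection{Compactly generated groups}

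Simple connectedness is replaced by a counting argument.\footnote{The reduction in \cite[\S6]{GL} lifts a deformation to a compactly presented cover so that it restricts to the identity on the kernel of the cover. We do not see how to arrange this when that kernel is not finitely normally generated. The present argument does not use such a lift.} The next lemma appears in \cite[Corollary 3.2]{dlST}.

\begin{lemma}\label{lem:self}
Let $\varphi$ be a self-map of the vertex set of a connected, locally finite, vertex-transitive graph. If $\varphi$ sends the neighbors of every vertex onto the neighbors of its image, then $\varphi$ is an automorphism.
\end{lemma}

\begin{proof}
The graph is regular, so $\varphi$ is a covering. It maps the walks of length $n$ from $v$ bijectively to those from $\varphi(v)$, and it sends closed walks to closed walks. The two vertices carry the same finite number of closed walks of length $n$. Hence non-closed walks go to non-closed walks, and $\varphi$ is injective.
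\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transl}]
By van Dantzig's theorem there is an open subgroup $O$ with $O/G^\circ$ compact. Such a group is compactly presented \cite[\S8.A]{CH}. Let $K_O$ and $V_O$ be the sets given for $O$ in \S\ref{sub:cp}, and note that $K_O$ generates $O$.

Choose a finite symmetric set $\Sigma\subset G\setminus O$ with $G=\langle O,\Sigma\rangle$. The Cayley--Abels graph has vertex set $G/O$ and edges $\{xO,xsO\}$ for $x\in G$ and $s\in\Sigma$. It is connected, locally finite and vertex-transitive. Put $K=K_O\cup\Sigma$, and choose $V_0\subset V_O$ with $s^{-1}V_0s\subset O$ for all $s\in\Sigma$.

Let $f$ be a $(K,V)$-translation. Since $K_O$ generates $O$, we have $f(xO)\subset f(x)O$. So $f$ induces a self-map $\bar f$ of $G/O$, and $\bar f(xsO)=f(x)sO$ for $s\in\Sigma$. For each $x$, the map $f_x(z)=f(x)^{-1}f(xz)$ is a $(K_O,V)$-translation of $O$. Therefore
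\begin{equation}\label{eq:coset}
f(xO)V=f(x)O .
\end{equation}
It follows that every neighbor of $f(x)O$ has the form $f(x')vsO=f(x')sO=\bar f(x'sO)$ with $x'\in xO$, $v\in V$ and $s\in\Sigma$. By Lemma \ref{lem:self}, $\bar f$ is a bijection.

Surjectivity of $\bar f$ and \eqref{eq:coset} give (a). If $f(y)\in f(x)V$, then $y\in xO$ by injectivity of $\bar f$, and (b) follows from (b) for $f_x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}\label{sub:top}

Fix a relatively compact set $D\ni e$ of representatives for $H\backslash G$. For a deformation $r$ define
\[ f_r(hd)=r(h)d \qquad (h\in H,\ d\in D). \]
Then $f_r(e)=e$ and $f_r(hx)=r(h)f_r(x)$.

\begin{lemma}\label{lem:dev}
If $d^{-1}h^{-1}r(h)d\in V$ for all $d\in D$ and $h\in H\cap DKD^{-1}$, then $f_r$ is a $(K,V)$-translation.
\end{lemma}

\begin{proof}
By equivariance it suffices to consider $x\in D$. For $k\in K$ write $xk=hd$. Then $h\in DKD^{-1}$ and $f_r(xk)=r(h)d\in hdV=f_r(x)kV$.
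\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Take $K$ and $V_0$ from Theorem \ref{thm:transl}. Let $V\subset V_0$ be a compact symmetric identity neighborhood with $V^2\subset\Omega$. If $r$ is small enough, then Lemma \ref{lem:dev} applies, and Theorem \ref{thm:transl} gives
\[ G=r(H)DV \qquad\text{and}\qquad r^{-1}(V)\subset V^2 . \]
Choose an identity neighborhood $V_1$ with $V_1^{-1}V_1\subset V$. The preimage of a translate $gV_1$ lies in a translate of $r^{-1}(V)$, so it is relatively compact. Hence $r$ is proper, and in particular closed. This proves the first statement, and also the second when $H$ has no small compact normal subgroups.

Suppose that $G$ has no small compact normal subgroups. The Gleason--Yamabe theorem \cite{MZ} provides an open subgroup $O$ with arbitrarily small compact normal subgroups $U$ such that $O/U$ is a Lie group. Take $U$ so small that its normal core in $G$ is trivial. There is an identity neighborhood $\Omega'$ all of whose subgroups lie in $U$. Shrink $V$ so that $d^{-1}V^2d\subset\Omega'$ for all $d\in D$. Every conjugate of $\ker r$ has the form $d^{-1}(\ker r)d$, and hence lies in $U$. So $\ker r$ is trivial.
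\end{proof}

\section{Saturated groups}\label{sec:sat}

We split a small deformation into a connected part and a profinite part, and show that the second is a conjugation in a suitable group.

\subsubsection*{Standing notation}
Let $G$ be compactly generated and assume that $L=G^\circ$ is a Lie group. Take $O$ and $U$ from the Gleason--Yamabe theorem, with $U$ so small that $U\cap L$ is trivial. Then $U$ is profinite, it commutes with $L$, and $L\times U$ is open in $G$. Since $L$ has no small subgroups, we have:
\begin{itemize}
\item[$(*)$] For every compact $Q\subset G$ and every open subgroup $U_1\le U$, there is an open subgroup $U_2\le U$ with $x^{-1}U_2x\subset U_1$ for all $x\in Q$.
\end{itemize}
Let $C$ be the centralizer of $L$. It is normal in $G$ and contains $U$.

Let $\Gamma\le G$ be a uniform lattice with a finite generating set $\Sigma$. Connected deformations are the maps $\gamma\mapsto a(\gamma)\gamma$ with $a$ in the space of cocycles $Z^1(\Gamma,L)$. We call a deformation $q$ \emph{profinite} if $q(s)\in Us$ for all $s\in\Sigma$.

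\subsection{Splitting a deformation}

\begin{prop}\label{prop:split}
Every sufficiently small deformation of $\Gamma$ has the form $r(\gamma)=a(\gamma)q(\gamma)$, where $a\in Z^1(\Gamma,L)$ and $q$ is a profinite deformation. As $r\to r_0$ we have $a\to e$ and $q\to r_0$.
\end{prop}

\begin{proof}
Let $F$ be the free group on $\Sigma$, and let $w\mapsto\bar w$ be the quotient map to $\Gamma$. For $(a_s)\in L^\Sigma$ and $(u_s)\in U^\Sigma$, consider the homomorphisms $F\to G$ given by $s\mapsto a_ss$ and by $s\mapsto u_ss$. They have the form $w\mapsto a(w)\bar w$ and $w\mapsto u(w)\bar w$, with $a(w)\in L$ and $u(w)\in C$. Since $L$ and $C$ are commuting normal subgroups, the homomorphism $s\mapsto a_su_ss$ is $w\mapsto a(w)u(w)\bar w$.

Each $a(w)$ depends analytically on $(a_s)$. By Grauert's embedding theorem \cite{Gr}, there is an analytic map $\theta:L\to\RR^N$ vanishing only at $e$. Let $B$ be a closed coordinate cube centered at the identity of $L^\Sigma$. The ring of germs of analytic functions along $B$ is Noetherian \cite{Fr}. Apply this to the ideal generated by the coordinates of all $\theta(a(w))$ with $\bar w=e$. We find relations $w_1,\dots,w_k$ of $\Gamma$ such that, on $B$, the equations $a(w_i)=e$ imply $a(w)=e$ for every relation $w$.

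Now write $r(s)=a_su_ss$. If $r$ is small, then $(a_s)\in B$, and $u(w_i)\in U$ for all $i$ by $(*)$. Thus $a(w_i)=u(w_i)^{-1}\in L\cap U=\{e\}$. Hence $a(w)=e$ for every relation $w$, and then $u(w)=e$ as well. So both homomorphisms descend to $\Gamma$, and we put $q(\gamma)=u(\gamma)\gamma$.
\end{proof}

\subsection{Profinite deformations}

The piecewise definition below follows \cite[\S4.1]{GL}. Theorem \ref{thm:transl} takes the place of the simple connectedness assumed there.

\begin{prop}\label{prop:conj}
Let $G$ act continuously and properly on a locally compact space $Y$. Let $P\subset Y$ be a compact set with $GP=Y$ that is fixed pointwise by an open subgroup $U_1\le U$. For every sufficiently small profinite deformation $q$ there is a bijection $\varphi$ of $Y$ such that:
\begin{enumerate}
\item $\varphi\circ\gamma=q(\gamma)\circ\varphi$ for all $\gamma\in\Gamma$;
\item $\varphi$ is the identity on $P$, and it agrees with an element of $G$ on each translate $xP$.
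\end{enumerate}
\end{prop}

\begin{proof}
Take $K$ and $V_0$ from Theorem \ref{thm:transl}. Enlarge $K$ so that it contains every $k$ with $kP\cap P\neq\emptyset$, and shrink $U_1$ so that $U_1\subset V_0$. The set $\Gamma\cap DKD^{-1}$ of Lemma \ref{lem:dev} is finite. So by $(*)$ and that lemma, $f=f_q$ is a $(K,U_1)$-translation when $q$ is small. Define
\[ \varphi(xp)=f(x)p \qquad (x\in G,\ p\in P). \]

Suppose that $xp=yp'$. Then $k=x^{-1}y\in K$ and $f(y)p'=f(x)kp'=f(x)p$, so $\varphi$ is well defined. It is surjective, because $Y=f(G)U_1P=f(G)P$.

Suppose that $f(x)p=f(y)p'$, and put $k=f(x)^{-1}f(y)$. Then $kp'=p$, so $k\in K$ and $f(xk)\in f(y)U_1$. Theorem \ref{thm:transl}(b) gives $xk\in yU_1$, whence $xp=xkp'=yp'$. So $\varphi$ is injective. Properties (1) and (2) follow from the equivariance of $f$ and from $f(e)=e$.
\end{proof}

\subsection{The group $G^\dagger$}

The construction is an analog of the $k$-closure of a group acting on a tree \cite{BEW}. Let $M=G/U$, with base point $o$. Choose a compact symmetric identity neighborhood $S$ that generates $G$ and satisfies $USU=S$. For $m=xo$ put $P_m=xSo$. This is a compact neighborhood of $m$ that does not depend on the choice of $x$.

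Let $G^\dagger$ be the set of permutations of $M$ that agree on each $P_m$ with some element of $G$. Such a permutation $\varphi$ satisfies $\varphi(P_m)=P_{\varphi(m)}$, so $G^\dagger$ is a group. Let $\iota:G\to G^\dagger$ be the natural homomorphism, and let $U^\dagger$ be the stabilizer of $o$. Then $G^\dagger=\iota(G)U^\dagger$. The group $L$ acts freely on $M$, and we identify it with $\iota(L)$.

\begin{lemma}\label{lem:dagger}
There is a group topology on $G^\dagger$ in which $U^\dagger$ is profinite and $L\times U^\dagger$ is an open subgroup. In this topology $\iota$ is continuous and proper, and $G^\dagger$ acts continuously and properly on $M$. Every compact subset of $M$ is fixed pointwise by an open subgroup of $U^\dagger$.
\end{lemma}

\begin{proof}
By $(*)$, $U$ acts on $P_o$ through a finite group. So for $\varphi\in G^\dagger$, the point $\varphi(m)$ determines $\varphi|_{P_m}$ up to finitely many choices. Every $m$ is joined to $o$ by a finite chain with $m_{i+1}\in P_{m_i}$, and every compact set is covered by finitely many sets $P_m$. Hence $U^\dagger$ acts on each of the invariant compact sets $S^no$ through a finite group. It is the inverse limit of these finite groups, and we topologize it accordingly.

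Let $\varphi\in U^\dagger$ agree with $g_m\in G$ on $P_m$. Then $g_o\in U$. For $m'\in P_m$, the element $g_m^{-1}g_{m'}$ fixes $m'$, so it lies in a conjugate of $U$. Hence $g_m\in C$ for all $m$. The map $l\mapsto l^{-1}\varphi(lm)$ is therefore locally constant on the connected group $L$. So $U^\dagger$ commutes with $L$.

Consider the products of an identity neighborhood in $L$ with the pointwise stabilizer of a compact set containing $o$. They generate a filter invariant under conjugation by $\iota(G)$ and by $U^\dagger$. Hence they define a group topology on $G^\dagger$ in which $L\times U^\dagger$ is open, and the action on $M$ is continuous. The map $\iota$ is continuous by $(*)$. Both properness statements follow from $G^\dagger=\iota(G)U^\dagger$ and $\iota^{-1}(U^\dagger)=U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sat}}

(1) If $G^\circ$ is not a Lie group, first divide $G$ by the maximal compact normal subgroup of $G^\circ$. The identity component then becomes a Lie group, and we form $G^\dagger$ as above. The kernel of $\iota$ is the normal core of $U$, and $(G^\dagger)^\circ=L$. It remains to show that $G^\dagger$ is saturated.

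Let $r$ be a small deformation of a uniform lattice $\Gamma\le G^\dagger$. Apply Proposition \ref{prop:split} to $G^\dagger$ and $U^\dagger$, and write $r=aq$. Then apply Proposition \ref{prop:conj} to the action of $G^\dagger$ on $M$ and a large compact set $P\supset P_o$. The resulting bijection $\varphi$ agrees on each $P_m$ with an element of $G^\dagger$, and hence with an element of $G$. So $\varphi\in G^\dagger$. It fixes $P$ pointwise, so it lies in any prescribed identity neighborhood once $P$ is large. Finally
\begin{equation}\label{eq:conj}
\varphi^{-1}r(\gamma)\varphi=\bigl(\varphi^{-1}a(\gamma)\varphi\bigr)\gamma\in L\gamma .
\end{equation}

(2) The group $G=\Isom(X)$ is compactly generated. Take $U$ as in the definition of smoothness. Choose a closed ball whose translates cover $X$, and let $P$ be a concentric closed ball with radius larger by at least $1$. The bijection $\varphi$ of Proposition \ref{prop:conj} maps every unit ball isometrically onto a unit ball. Since $X$ is geodesic, $\varphi$ is an isometry. It is as small as we wish when $P$ is large, and \eqref{eq:conj} applies again. \qed

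\section{Cohomology and local rigidity}\label{sec:coh}

We prove Theorem \ref{thm:rigid}, keeping the standing notation of \S\ref{sec:sat}. We use three classical results.
\begin{itemize}
\item A homomorphism from a finitely generated group $\Gamma$ to a Lie group has an open conjugacy class if $H^1(\Gamma,\fg)=0$ \cite{We64}, \cite[Theorem 6.7]{Rag}.
\item Let $\Delta$ be an irreducible uniform lattice in a connected center-free semisimple Lie group without compact factors, other than $\mathrm{PSL}_2(\RR)$. Then $H^1(\Delta,\fg)=0$ \cite{We62}, \cite[Chapter VII]{Rag}.
\item Let $\Delta$ be a uniform lattice in $\mathrm{PSL}_2(\RR)$. The Eichler--Shimura isomorphism identifies $H^1(\Delta,\mathfrak{sl}_2(\RR))$ with the space of $\Delta$-invariant holomorphic quadratic differentials on $\HH^2$. It is compatible with conjugation and with restriction to finite index subgroups \cite[Chapter 8]{Sh}.
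\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(1)]
Since $G$ is saturated, it suffices to treat a small connected deformation $\gamma\mapsto a(\gamma)\gamma$. Give $\Gamma$ the discrete topology and form the Lie group $L\rtimes\Gamma$. By Weil's criterion, $\gamma\mapsto(a(\gamma),\gamma)$ is conjugate in this group to $\gamma\mapsto(e,\gamma)$. Now apply the multiplication homomorphism $L\rtimes\Gamma\to G$.
\end{proof}

Assume from now on that $L=\prod L_i$ is as in (2), and write $\fg=\bigoplus\fg_i$. Let $\Gamma'$ be the finite index normal subgroup of $\Gamma$ that acts on $L$ by inner automorphisms. Let $\rho=(\rho_i):\Gamma'\to L$ be the resulting homomorphism.

\begin{lemma}\label{lem:coh}
If $L_i$ is not exceptional, then $H^1(\Gamma',\fg_i)=0$. If it is exceptional, then inflation $H^1(\rho_i(\Gamma'),\fg_i)\to H^1(\Gamma',\fg_i)$ is an isomorphism.
\end{lemma}

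\begin{proof}
The group $\Gamma\cap(L\times U)$ is a uniform lattice in $L\times U$, and $\Gamma$ commensurates it. The map $\rho$ sends it, with finite kernel, onto a uniform lattice in $L$. Let $\Lambda$ be a finite index subgroup of it such that $\rho(\Lambda)$ is a product of torsion-free irreducible lattices.

Restriction $H^1(\Gamma',\fg_i)\to H^1(\Lambda,\fg_i)$ is injective. Indeed, suppose that the affine action of $\Gamma'$ defined by a cocycle has a $\Lambda$-fixed point. By Borel density, this is the only fixed point of any finite index subgroup of $\Lambda$. Since $\Gamma'$ commensurates $\Lambda$, it fixes that point too.

Let $\Delta$ be the irreducible factor of $\rho(\Lambda)$ that projects non-trivially to $L_i$. It has no non-zero invariant vectors in $\fg_i$, so $H^1(\Lambda,\fg_i)=H^1(\Delta,\fg_i)$. This space vanishes unless $\Delta$ is a lattice in $L_i\cong\mathrm{PSL}_2(\RR)$.

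In the remaining case, a class $c\in H^1(\Gamma',\fg_i)$ determines by restriction a $\Delta$-invariant quadratic differential $\omega$, and $\omega$ determines $c$. Conjugation by $\gamma\in\Gamma'$ fixes $c$. Restricting to $\Lambda\cap\gamma^{-1}\Lambda\gamma$ we get $\rho_i(\gamma)^*\omega=\omega$. If $\omega\ne0$, then its zeros form an infinite discrete $\rho_i(\Gamma')$-invariant subset of $\HH^2$. So $\rho_i(\Gamma')$ is discrete and $L_i$ is exceptional. In that case $\omega$ defines a class of $\rho_i(\Gamma')$ whose inflation is $c$. Inflation in degree one is always injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(2)]
Take $\Gamma_i$-invariants in Lemma \ref{lem:coh}. This shows that $H^1(\Gamma,\fg)=H^1(\Gamma',\fg)^\Gamma$ embeds in the sum of the spaces $H^1(\Delta_i,\fg_i)$ over the exceptional factors. These are the tangent spaces of the Teichm\"uller spaces in question. If they all vanish, then part (1) applies.

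Conversely, suppose that one of the Teichm\"uller spaces is not a point. Then there is a path of homomorphisms $\sigma_t:\Gamma_i\to\Aut(L_i)$, starting at the natural one, along which the translation length of some $\gamma$ is not constant near $t=0$. Passing to a power, we may take $\gamma\in\Gamma'$.

Let $L'$ be the product of the $\Gamma$-conjugates of $L_i$. The action of $\Gamma$ on $L'$ is induced from $\sigma_0$, and inducing $\sigma_t$ gives a path of homomorphisms $\Gamma\to\Aut(L')$. Since $\Aut(L')^\circ=L'$, this is a path of cocycles $a_t\in Z^1(\Gamma,L')$ with $a_0=e$.

Conjugation in $G$ can only permute the translation lengths of $\gamma$ on the hyperbolic plane factors. If $\Gamma$ were locally rigid, the translation length of $\sigma_t(\gamma)$ would take finitely many values for small $t$. It would then be constant near $0$, a contradiction.
\end{proof}

\section{Non-uniform lattices}\label{sec:nonuniform}

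We lift an arithmetic lattice from a product of two trees to a graph product of trees, and then change a local structure far out in the cusp. Lifts of this kind appear in \cite{Th} and \cite{Hu}.

\subsection{A finitely generated lattice}\label{sub:lattice}

The group $\Lambda=\mathrm{SL}_2(\FF_2[t,t^{-1}])$ acts on the two trivalent Bruhat--Tits trees $T_1,T_2$ of the places $0$ and $\infty$, preserving the types $0,1$ of vertices. It is a finitely generated non-uniform lattice in $\Aut(T_1)\times\Aut(T_2)$, and it acts cocompactly on each tree.

It also preserves a \emph{codistance} $\mathrm{cd}(u,v)\in\ZZ_{\ge0}$ between vertices $u\in T_1$ and $v\in T_2$, and has finitely many orbits on the pairs of each codistance \cite{RT}. If $\mathrm{cd}(u,v)=n$, then $\mathrm{cd}(u,v')=n\pm1$ for every neighbor $v'$ of $v$. When $n>0$, exactly one neighbor gives $n+1$.

Let $W$ be generated by five groups $P,A,C,B,Q$, subject to the relations that consecutive groups in this list commute. The groups $A,B,C$ are copies of a group $D$. We treat two cases together.
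\begin{itemize}
\item[(I)] Let $D=\ZZ/2*\ZZ/2*\ZZ/2$, identified with the vertex set of the trivalent tree. The groups $P=\langle p\rangle$ and $Q=\langle q\rangle$ are infinite cyclic, and we add the relation $pq=qp$. Let $\tau$ denote inversion on $P$ and on $Q$.
\item[(II)] Let $D=\ZZ/3*\ZZ/3$, identified with the edge set of the trivalent tree. The groups $P=P_0*P_1$ and $Q=Q_0*Q_1$ are copies of $D$, where the cosets of the $i$-th free factor correspond to the vertices of type $i$. Let $\tau$ exchange the two free factors.
\end{itemize}
We generate $D$ by the non-trivial elements of its free factors, and $\ZZ$ by $\pm1$. In both cases $\Lambda$ acts on the set $D\times D$ by pairs of automorphisms of the Cayley graph of $D$.

Define a homomorphism $\pi:W\to D\times D$ by sending $A,B$ identically to the first factor and $C$ to the second. The groups $P,Q$ are killed in case (I) and are sent identically to the second factor in case (II).

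Let $\cA$ be the group of automorphisms of the Cayley graph of $W$ that preserve each of the five classes of edges. Call a right action $\star$ of $W$ on the set $W$ a \emph{relabelling} if $w\star S=wS$ for every $w$ and for the generating set $S$ of each of the five groups. For any relabelling and any $w_0$, the map $w\mapsto w_0\star w$ belongs to $\cA$, by Lemma \ref{lem:self}.

Let $\Gamma$ consist of those $g\in\cA$ such that $\pi g=\lambda\pi$ for some $\lambda\in\Lambda$. In case (I) we also require that $g(ws)=g(w)s$ for all $w$ and $s=p,q$.

\begin{prop}\label{prop:gamma}
The group $\Gamma$ is finitely generated. It has infinitely many orbits on $W$, its stabilizers are finite, and $\sum_{w\in\Gamma\backslash W}|\Gamma_w|^{-1}<\infty$.
\end{prop}

\begin{proof}
Every $\lambda\in\Lambda$ lifts to $\Gamma$. To see this, put $w\star s=ws'$, where $s'$ is the generator in the same class as $s$ with
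\[ \lambda^{-1}\pi(ws')=\bigl(\lambda^{-1}\pi(w)\bigr)\,\pi(s), \]
and where $s'=s$ if $\pi$ kills that class. On each coset of a product of two commuting groups from our list, this is the regular action transported by a bijection. So the defining relations of $W$ hold, and $\star$ is a relabelling. If $\pi(w_0)=\lambda(e)$, then $w\mapsto w_0\star w$ lifts $\lambda$.

A lift is determined by the image of one vertex. Left translations by $\ker\pi$ belong to $\Gamma$ and are transitive on each fiber of $\pi$. Hence $\Gamma\backslash W=\Lambda\backslash(D\times D)$ and $\Gamma_w\cong\Lambda_{\pi(w)}$. This proves everything except finite generation.

Consider the connected graph whose vertices are the cosets of $P\times A$, $A\times C$, $C\times B$ and $B\times Q$, and whose edges are the cosets of $A$, $C$ and $B$. Since $\Lambda$ is cocompact on each tree, $\Gamma$ has finitely many orbits of edges. So $\Gamma$ is generated by finitely many vertex stabilizers and finitely many further elements.

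If $\pi$ maps a vertex coset bijectively to $D\times D$, then its stabilizer is isomorphic to $\Lambda$. The only other vertices are $w(P\times A)$ and $w(B\times Q)$ in case (I). The stabilizer of $w(P\times A)$ is generated by $wpw^{-1}$ and the stabilizer of $wA$, which lies in the stabilizer of $w(A\times C)$. The case of $w(B\times Q)$ is symmetric. So every vertex stabilizer lies in a finitely generated subgroup of $\Gamma$.
\end{proof}

Let $H$ be a closed group of automorphisms of the Cayley graph that contains $\Gamma$ and the left translations. Then $W$ is a uniform lattice in $H$, so $H$ is compactly generated and unimodular. By Serre's covolume formula \cite[1.5]{BL}, $\Gamma$ is a non-uniform lattice in $H$.

\subsection{Twisting in the cusp}

\begin{lemma}\label{lem:twist}
Let $\eps_n:W\to\ZZ/2$ be $\Gamma$-invariant functions tending to $0$ pointwise. There are elements $g_n\to e$ in $\cA$ and functions $\alpha_n,\beta_n:W\to\ZZ/2$ with $\alpha_n+\beta_n=\eps_n$ such that, writing $w'=g_n(w)$,
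\[ g_n(ws)=w'\tau^{\alpha_n(w')}(s)\ \ (s\in P),\qquad g_n(ws)=w'\tau^{\beta_n(w')}(s)\ \ (s\in Q). \]
\end{lemma}

\begin{proof}
Let $R=P\times Q$ in case (I), and let $R$ be trivial in case (II). Put $H_1=\langle A,P,R\rangle$ and $H_2=\langle B,Q,R\rangle$. In the graph product $W$ we have $\langle H_1,H_2\rangle=H_1*_RH_2$. So the graph with vertex set $W/H_1\sqcup W/H_2$ and edge set $W/R$ is a forest. The function $\eps_n$ factors through $\pi$, so it is a function on the edges of this forest.

Fix a root in each tree. There is a unique function on the vertices that vanishes at the roots and whose values at the ends of each edge add up to $\eps_n$. Let $\alpha_n$ and $\beta_n$ be its restrictions to $W/H_1$ and $W/H_2$. They tend to $0$ pointwise.

Put $w\star s=w\tau^{\alpha_n(w)}(s)$ for $s\in P$, put $w\star s=w\tau^{\beta_n(w)}(s)$ for $s\in Q$, and put $w\star s=ws$ for $s\in A\cup B\cup C$. Since $\alpha_n$ is constant on the cosets of $H_1$ and $\beta_n$ on those of $H_2$, the defining relations of $W$ hold. So $\star$ is a relabelling, and $g_n(w)=e\star w$ is as required.
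\end{proof}

\subsection{Proof of Theorem \ref{thm:nonunif}}

We work in case (I). Let $X$ be the simply connected complex obtained from the Cayley graph by filling in the commutator squares. Each square is a unit Euclidean square, except for those labelled by $p$ and $q$. These are unit rhombi, with angle $\pi/3$ between the directions $p$ and $q$, and angle $2\pi/3$ between $p$ and $q^{-1}$. The idea of shearing flats in this way comes from \cite{CK}.

The link of a vertex is obtained from a pentagon by replacing its vertices with the five generating sets and its edges with complete bipartite graphs. It has no triangles. A $4$-cycle has two opposite vertices in the same class, and each half between them has length $\pi/2+\pi/2$ or $\pi/3+2\pi/3$. A $5$-cycle contains four edges of length $\pi/2$. Longer cycles have length at least $6\cdot\pi/3$. So $X$ is $\CAT(0)$. It has no free edges, so it is geodesically complete \cite[II.5]{BH}.

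Every edge lies in at least three $2$-cells, so isometries preserve the cell structure. Hence $\Isom(X)$ is a closed vertex-transitive group of automorphisms of the Cayley graph. The Euclidean plane spanned by a coset $w(P\times Q)$ is convex, because its links are cycles of length $2\pi$.

Every $g\in\cA$ permutes the $2$-cells. Let $\chi(g,w)\in\ZZ/2$ count how many of the two oriented lines $wP$ and $wQ$ are reversed by $g$. Then $g$ is an isometry if and only if $\chi(g,\cdot)=0$. In particular $\Gamma$ is a finitely generated lattice in $\Isom(X)$.

Let $\eps_n$ be the indicator functions of distinct $\Gamma$-orbits, and take $g_n$ from Lemma \ref{lem:twist}. Then $\chi(g_n,w)=\eps_n(g_nw)$. Put $r_n(\gamma)=g_n^{-1}\gamma g_n$. Since $\chi$ is a cocycle,
\[ \chi(r_n(\gamma),w)=\eps_n(g_nw)+\eps_n(\gamma g_nw)=0 . \]
So the $r_n$ are deformations of $\Gamma$ in $\Isom(X)$, and $r_n\to r_0$.

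Choose $w$ with $\eps_n(w)=1$, and let $\gamma=wpqw^{-1}\in\ker\pi\le\Gamma$. This element translates the plane $w(P\times Q)$ by the long diagonal of a rhombus, so its translation length is $\sqrt3$. The element $r_n(\gamma)$ translates the plane $g_n^{-1}(w)(P\times Q)$ by the short diagonal, so its translation length is $1$. Hence $r_n$ is not conjugate to $r_0$. \qed

\subsection{Proof of Theorem \ref{thm:filling}}

We work in case (II), with indices in $\ZZ/2$.

\subsubsection*{A forest and its module}
For $\eps:W\to\ZZ/2$, let $\cF_\eps$ be the graph whose vertices are the cosets $wP_i$ and $wQ_i$. For each $w$ and $i$, it has an edge labelled $w$ that joins $wP_i$ to $wQ_{i+1+\eps(w)}$. The three edges at a vertex are labelled by the three elements of that coset. Let $N_\eps$ be the $\FF_2$-vector space generated by the edges, subject to the relations that the three edges at each vertex add up to zero.

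The graph $\cF_0$ is a forest, whose components are Bass--Serre trees of the groups $P_i*Q_{i+1}$. The indicator function of a bi-infinite geodesic defines a linear functional on $N_0$. It follows that distinct edges have distinct images in $N_0$.

For $w\in W$, regard $\pi(w)$ as a pair of edges of $T_1$ and $T_2$. Let $u$ be the endpoint of type $0$ of the first edge, and let $v_i$ be the endpoint of type $i$ of the second. Give both $wP_i$ and $wQ_i$ the \emph{height} $\mathrm{cd}(u,v_i)$. Call the smaller of the two heights the \emph{level} of $w$. Heights and levels are $\Gamma$-invariant.

An edge of $\cF_0$ whose label has level $n$ joins the heights $n$ and $n+1$. At a vertex of positive height exactly one edge goes up, and in $N_0$ it is the sum of the two edges going down. So $N_0$ is generated by the edges of level $0$, which form finitely many $\Gamma$-orbits.

\subsubsection*{Closing the cusp}
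Let $\eps_n$ be the indicator function of level $n$. We define a $\Gamma$-equivariant linear map $\psi_n:N_0\to N_{\eps_n}$. Consider an edge of $\cF_0$ with label $w$ and lower endpoint $c$.
\begin{itemize}
\item If $c$ has height at most $n$, send the edge to the edge of $\cF_{\eps_n}$ at $c$ labelled $w$.
\item If $c$ has height greater than $n$, send the edge, recursively, to the sum of the images of the two downward edges at $c$.
\end{itemize}
Edges of level less than $n$ are unchanged. So the relation at a vertex of height at most $n$ goes to the relation at the same vertex. The other relations are respected by construction. Hence $\psi_n$ is well defined.

Let $w$ have level $n$, and let $wP_i$ be the coset of height $n$. The two edges of $\cF_0$ labelled $w$ have lower endpoints $wP_i$ and $wQ_i$. Both are sent to the edge of $\cF_{\eps_n}$ joining these two vertices. So $\psi_n$ is not injective.

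Take $g_n$ from Lemma \ref{lem:twist}. The formulas there show that $g_n\cF_0=\cF_{\eps_n}$, so $\cF_{\eps_n}$ is also a trivalent forest. None of its edges joins a height at most $n$ to a height greater than $n$. The upper components therefore span an infinite direct summand of $N_{\eps_n}$, and the image of $\psi_n$ lies in the complementary summand. So that image has infinite index.

\subsubsection*{The ambient group}
Let $H$ be the stabilizer of $\cF_0$ in $\cA$. It is closed and contains $W$ and $\Gamma$. It also contains $g_n^{-1}\Gamma g_n$, since $\Gamma$ preserves $\cF_{\eps_n}$. Let $N=N_0*N_0$ be the free product, with the discrete topology and the diagonal action of $H$. Put
\[ G=N\rtimes H. \]
This group is totally disconnected and compactly generated, and $N\rtimes\Gamma$ is a finitely generated lattice in it.

Let $\theta_n$ be the endomorphism of $N$ equal to $g_n^{-1}\psi_n$ on each free factor. Then
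\[ r_n(x,\gamma)=\bigl(\theta_n(x),\,g_n^{-1}\gamma g_n\bigr) \]
is a homomorphism $N\rtimes\Gamma\to G$. Each edge of $\cF_0$ is fixed by $g_n^{-1}\psi_n$ for all large $n$, so $r_n\to r_0$. The map $r_n$ is not injective. Its image has infinite index in the discrete group $N\rtimes g_n^{-1}\Gamma g_n$, so it has infinite covolume.

Finally, the amenable radical of $G$ meets the free product $N$ trivially, so it centralizes $N$. If $(x,h)$ centralizes $N$, then $x$ normalizes both free factors, so $x=e$. Then $h$ fixes every edge of $\cF_0$, so $h=e$. \qed

\section{Minimal spaces}\label{sec:minimal}

Let $\Gamma$ be the free group of rank $4$, and let $(T,d)$ be its Cayley tree. Fix a small $\delta>0$. For a normal subgroup $N$ of $\Gamma$ and $x,y\in\Gamma$ put
\[ \rho_N(x,y)=d(x,y)+\sum_{\{a,b\}}\delta^{d(a,b)}, \]
where the sum runs over the pairs of distinct vertices $a,b$ of $[x,y]$ with $aN=bN$.

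\subsection{A convex set in hyperbolic space}

For trivial $N$, the embedding below is due to Burger, Iozzi and Monod \cite{BIM}.

\begin{prop}\label{prop:hull}
Let $\rho=\rho_N$ with $\delta$ small enough. There are a proper $\CAT(-1)$ space $Y$ and a map $v:\Gamma\to Y$ with
\[ \cosh d_Y(v(x),v(y))=\exp\rho(x,y). \]
The space $Y$ is the closed convex hull of $v(\Gamma)$ and lies within bounded distance of it. Every automorphism of $T$ preserving $\rho$ extends uniquely to an isometry of $Y$.
\end{prop}

\begin{proof}
Root $T$ at $e$. Write $x^-$ for the parent of $x$, and $x\wedge y$ for the last common ancestor of $x$ and $y$. Implied constants are absolute. If $z\in[x,y]$, then
\begin{equation}\label{eq:add}
0\le\rho(x,y)-\rho(x,z)-\rho(z,y)\le\textstyle\sum_k k\delta^k=O(\delta).
\end{equation}
Put $\omega(x)=\exp(-2\rho(e,x))$ and $J(x,y)=\exp\bigl(\rho(x,y)-\rho(e,x)-\rho(e,y)\bigr)$. Then
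\[ J(x,y)=\omega(x\wedge y)\exp O(\delta),\qquad \omega(x)=\omega(x^-)\exp(-2+O(\delta)). \]

We claim that the kernel $1-J$ is positive semidefinite. For $a,b\neq e$ let
\[ E(a,b)=-J(a,b)+J(a^-,b)+J(a,b^-)-J(a^-,b^-). \]
Since $J(e,\cdot)=1$, the number $1-J(x,y)$ is the sum of $E(a,b)$ over $a\in(e,x]$ and $b\in(e,y]$. So it suffices to show that the symmetric matrix $E$ is diagonally dominant. On the diagonal,
\[ E(a,a)=\omega(a^-)\bigl(1-\exp(-2)+O(\delta)\bigr)\ge\omega(a). \]
Let $a\ne b$ and $m=a\wedge b$. By symmetry assume that $k=d(a,m)\ge d(a,b)/2$. For $y\in\{b,b^-\}$, the geodesics $[a,y]$ and $[a,e]$ both begin with $[a,m]$. So the terms of length at most $k$ cancel in
\[ \log\frac{J(a,y)}{J(a^-,y)}=\bigl(\rho(a,y)-\rho(a^-,y)\bigr)-\bigl(\rho(a,e)-\rho(a^-,e)\bigr), \]
and this quantity is $O(\delta^k)$. Hence
\[ E(a,b)=O\bigl(\omega(m)\delta^k\bigr)=O\Bigl(\min(\omega(a),\omega(b))\,\bigl(8\sqrt\delta\bigr)^{d(a,b)}\Bigr). \]
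A sphere of radius $j$ has at most $8^j$ vertices. Therefore $\sum_{b\ne a}|E(a,b)|\le\omega(a)$ for small $\delta$, which proves the claim.

Choose vectors $v(x)$ in a real Hilbert space with Gram matrix $1-J$. They lie in the open unit ball, which we regard as the Klein model of infinite-dimensional hyperbolic space. In this model
\[ \cosh d(v(x),v(y))=\frac{J(x,y)}{\sqrt{\omega(x)\omega(y)}}=\exp\rho(x,y). \]
The quantity $\|v(x)-v(x^-)\|^2=E(x,x)$ decays exponentially in $d(e,x)$. So $v(\Gamma)$ is totally bounded, and its closed convex hull in the Hilbert space is compact. The intersection $Y$ of this hull with the open ball is therefore a proper $\CAT(-1)$ space.

Now pass to the hyperboloid model. The convex hull of $v(\Gamma)$ consists of the finite sums $z=\sum t_xv(x)$ with $t_x\ge0$ and $\sum t_xt_y\exp\rho(x,y)=1$. A map preserving $\rho$ extends to such sums linearly and isometrically, and then to $Y$ by continuity.

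Given such a point $z$, choose $c\in\Gamma$ minimizing
\[ M(c)=\cosh d(z,v(c))=\textstyle\sum_x t_x\exp\rho(x,c). \]
No component of $T\setminus\{c\}$ contributes more than $9/10$ of this sum. Otherwise one step into that component would multiply $M$ by at most $\frac9{10}\exp(-1)+\frac1{10}\exp(\frac32)<1$. Using \eqref{eq:add} for the pairs with $c\in[x,y]$, we get $1\ge M(c)^2/10$. So $Y$ lies within bounded distance of $v(\Gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimal}}

We use the familiar fact that different extensions by $\ZZ/2$ can share a Cayley graph; compare \cite{dlST}. Write $\ZZ\wr\ZZ=\ZZ^{(\ZZ)}\rtimes\ZZ$, with shift $t$. For $n\ge1$ put $b_n(x,y)=\sum_ix_iy_{i+n}\bmod2$, and put $b_\infty=0$. Let $E_n$ be the set $(\ZZ\wr\ZZ)\times\ZZ/2$ with the group law
\[ (x,k,z)(y,l,z')=\bigl(x+t^ky,\ k+l,\ z+z'+b_n(x,t^ky)\bigr). \]
Let $p_n:\Gamma\to E_n$ send the free basis to the four preimages of the two standard generators of $\ZZ\wr\ZZ$, and put $N_n=\ker p_n$. Then $p_n\to p_\infty$ pointwise. Moreover $N_n\ne N_\infty$, since lifts of two lamps at distance $n$ commute in $E_\infty$ and do not commute in $E_n$.

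All the groups $E_n$ have the same Cayley graph, in which two elements are adjacent when their images in $\ZZ\wr\ZZ$ are. Each $p_n$ is a universal covering of this graph. So there are $g_n\in\Aut(T)$ fixing $e$ with $p_\infty g_n=p_n$, and $g_n$ tends to the identity. Writing $\rho=\rho_{N_\infty}$, we have
\[ \rho(g_nx,g_ny)=\rho_{N_n}(x,y). \]

Let $Y$ be the space given by Proposition \ref{prop:hull} for $\rho$. The group $\Gamma$ acts on it properly and cocompactly, so $\partial Y$ is a Cantor set. Let $X$ be the closed convex hull of the union of all geodesic lines in $Y$. It is invariant under $\Isom(Y)$, and $\Gamma$ is a uniform lattice in $\Isom(X)$.

A non-empty closed convex $\Gamma$-invariant subset has full boundary, so it contains every line. Hence $\Gamma$ acts minimally on $X$. The identity component of $\Isom(X)$ fixes the Cantor set $\partial X$ pointwise. It therefore fixes every line pointwise, and so it is trivial.

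The automorphisms $r_n(\gamma)=g_n\gamma g_n^{-1}$ of $T$ preserve $\rho$, so they act on $Y$ and on $X$. For large $n$, the isometry $r_n(\gamma)$ agrees with $\gamma$ on the convex hull of any given finite subset of $v(\Gamma)$. Hence $r_n\to r_0$ in $\Isom(X)$.

The translation length of $r_n(\gamma)$ is $\lim_j\rho_{N_n}(e,\gamma^j)/j$. If $\gamma$ is cyclically reduced of length $k$, this limit equals
\[ k+\sum_{j\ge1}c_j(N_n)\,\delta^j . \]
Here $c_j(N)\in[0,k]$ counts the starting positions, modulo $k$, of subwords of $\gamma\gamma\gamma\cdots$ that have length $j$ and belong to $N$. The same formula with $N_\infty$ gives the translation length of $\gamma$.

Let $\gamma$ be a shortest element of the symmetric difference of $N_n$ and $N_\infty$. Both subgroups are normal, so $\gamma$ is cyclically reduced. The numbers $c_j(N_n)$ and $c_j(N_\infty)$ agree for $j<k$, and they differ by $k$ for $j=k$. So the two translation lengths differ by at least $k\delta^k-k\sum_{j>k}\delta^j>0$. Hence $r_n$ is not conjugate to $r_0$. \qed

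\end{document}
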